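\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\A}{\mathbb A}
\newcommand{\p}{\mathfrak p}\newcommand{\n}{\mathfrak n}\newcommand{\Hp}{\widetilde H}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\GU}{GU}\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GSO}{GSO}\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\inv}{inv}
\newtheorem{theo}{Theorem}\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}\newtheorem*{rmk}{Remark}
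\numberwithin{equation}{section}

\title{Motivated cycles and Yoshida lifts over totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Yoshida lifts are expected to produce Tate classes on the product of a Hilbert--Siegel variety of genus two and a Hilbert modular variety. For weights $(m+2,m)$ and the constituent of lower weight, Sweeting realized these classes by algebraic cycles when the lift is generic, and by Hodge classes otherwise. We realize them by motivated cycles in the sense of Andr\'e, invariant under the full Galois group of $\Q$. In particular they are absolute Hodge. The result holds over every totally real field, in all cohomological weights, and for either constituent, so it includes holomorphic Yoshida lifts. In the generic case we obtain algebraic cycles in all weights. The proof restricts non-tempered classes on a Shimura variety for $\GU(2,2)$ both to a Siegel subvariety and to the boundary.
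\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a totally real field $F$ of degree $d$, with adele ring $\A$ and set of real places $\Sigma$. Let $\pi$ and $\pi'$ be cuspidal automorphic representations of $\GL_2(\A)$ with a common central character $\omega$, where $\omega_v(t)=t^w$ for all $v\in\Sigma$ and some integer $w$. Assume that $\pi_v$ and $\pi'_v$ are discrete series of distinct weights $k_v,k'_v\geq2$ for every $v\in\Sigma$. This is the condition for their Yoshida lifts to be cohomological. We have $k_v\equiv k_v'\equiv w\pmod 2$, and we put
\[
T=\{v\in\Sigma: k_v>k'_v\},\qquad a_v=\frac{k_v+k_v'}{2}-3,\qquad b_v=\frac{|k_v-k_v'|}{2}-1 .
\]
Let $V$ and $V_{a,b}$ be the representations of $\prod_v\GL_2(F_v)$ and $\prod_v\GSp_4(F_v)$ with highest weights $(k_v-2)_v$ and $(a_v,b_v)_v$, on which each $F_v^\times$ acts by $t^{-w}$. They define local systems on the Shimura varieties $S(\GL_2)$ and $S(\GSp_4)$ of the restrictions of scalars from $F$ to $\Q$.

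The Yoshida lifts $\Pi_S(\pi,\pi')$ are indexed by finite sets $S$ of places, of even cardinality, at which $\pi$ and $\pi'$ are both discrete series \cite{Ro,We}. Only $\Pi_\emptyset$ is generic. The finite part $\Pi_f$ of $\Pi_S$ depends only on the set $S_f$ of finite places in $S$. Fix $S_f$, and consider the multiplicity spaces in inner cohomology
\[
M(\pi)=\Hom\bigl(\pi_f,H^d_!(S(\GL_2),V)\bigr),\qquad M(\Pi)=\Hom\bigl(\Pi_f,H_!^{3d}(S(\GSp_4),V_{a,b})\bigr).
\]
The first has dimension $2^d$. Over $\C$, the second is a direct sum of subspaces $M(\Pi)_I$ of dimension $2^d$, contributed by the lifts $\Pi_{S_f\cup I}$ with $I\subset\Sigma$ and $|S_f|+|I|$ even.

Kottwitz's conjectural formula for the Galois action on $M(\Pi)$ has $M(\pi)(-d)$ as one of its terms exactly when $|S_f|+|T|$ is even; see \cite[\S1]{Sw}. In that case one expects a Tate class on $S(\GSp_4)\times S(\GL_2)$. We construct all of these classes as motivated cycles.

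\begin{theo}\label{A}
Suppose that $|S_f|+|T|$ is even, and let $E\subset\C$ be a number field over which $\pi_f$, $\Pi_f$, $V$ and $V_{a,b}$ are defined. There is an injective $E$-linear map
\[
\xi:M(\pi)(-d)\longrightarrow M(\Pi)
\]
such that:
\begin{enumerate}
\item $\xi$ is induced by a motivated cycle in the sense of \cite{An}, and hence by an absolute Hodge class.
\item At every finite place of $E$, the \'etale realization of $\xi$ commutes with $\Gal(\overline\Q/\Q)$.
\end{enumerate}
There is also a surjection $M(\Pi)(d)\to M(\pi)$ with the same two properties.
\end{theo}

When $T=\emptyset$, the restriction of $V_{a,b}$ to $J=\GL_2\times_{\mathbb G_m}\GL_2\subset\GSp_4$ contains $V\boxtimes1$ exactly once. Pullback along the first projection $J\to\GL_2$, followed by pushforward, defines
\[
[S(J)]:H^d(S(\GL_2),V)(-d)\longrightarrow H^{3d}(S(\GSp_4),V_{a,b}).
\]

\begin{theo}\label{B}
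Suppose that $T=\emptyset$. The component $\pi_f\otimes M(\pi)(-d)\to\Pi_f\otimes M(\Pi)$ of $[S(J)]$ is nonzero if and only if $S_f=\emptyset$. In that case, contracting it with suitable vectors of $\pi_f$ and $\Pi_f^\vee$ gives an isomorphism $M(\pi)(-d)\simeq M(\Pi)_\emptyset$.
\end{theo}

Since $\pi$ and $\pi'$ can be interchanged, we obtain the whole motive of a Yoshida lift in small degree.

\begin{coro}\label{C}
There are motivated, $\Gal(\overline\Q/\Q)$-equivariant isomorphisms as follows.
\begin{enumerate}
\item If $F=\Q$ and $k<k'$, then $M(\Pi)\simeq M(\pi)(-1)$ for $|S_f|$ even, and $M(\Pi)\simeq M(\pi')(-1)$ for $|S_f|$ odd.
\item If $d=2$ and $|S_f|+|T|$ is even, then $M(\Pi)\simeq M(\pi)(-2)\oplus M(\pi')(-2)$.
\end{enumerate}
\end{coro}

\begin{rmk}
\begin{enumerate}
\item The odd case of Corollary \ref{C}(1) is the case of holomorphic Yoshida lifts. Comparing Hodge types in that corollary shows that the parity condition in Theorem \ref{A} is necessary for $F=\Q$.
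\item We do not prove that $\xi$ is algebraic when $S_f\cup T\neq\emptyset$. By Theorem \ref{A}, this would follow from the standard conjecture of Lefschetz type. For $d>1$ we do not treat the terms of Kottwitz's formula that involve both $\pi$ and $\pi'$.
\item We assume no case of Kottwitz's conjecture. We do use Mok's classification \cite{Mok} for the quasi-split unitary group in four variables. For the results on which that classification was originally conditional, see \cite{AG,HD}.
\end{enumerate}
\end{rmk}

\subsection*{Overview of the proofs}
Theorem \ref{B} follows from Sweeting's global period theorem and a local statement: the relevant invariant functional cannot vanish on a minimal $K$-type.

For Theorem \ref{A} we may then assume that the quaternion algebra $B$ ramified at $S_f\cup T$ is a division algebra. Choose a CM extension $L\subset B$ of $F$, so that $B$ becomes a Hermitian plane over $L$. For a Hecke character $\chi$ of $L$ of suitable infinity type, let $\sigma_\chi$ be the theta lift of $\pi^B\boxtimes\chi$ to $\GU(2,2)$. Its multiplicity space $M(\sigma_\chi)$ in degree $3d$, which is below the middle degree, has dimension at most $2^d$. We restrict it in two ways.
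\begin{itemize}
\item If $\pi'^B$ has a nonzero toric period against $\chi$, restriction to $S(\GSp_4)$ identifies $M(\sigma_\chi)$ with $M(\Pi)_T$.
\item If $\pi^B$ has a nonzero toric period against $\chi$, then $\sigma_\chi$ is not cuspidal, and restriction to a toroidal boundary stratum identifies $M(\sigma_\chi)$ with $M(\pi)(-d)$.
\end{itemize}
It is easy to find a character $\chi_0$ that works for $\pi$ and a character $\chi_1$ that works for $\pi'$. A relative trace formula provides a third representation $\pi''$ that has both periods. With $\Pi''$ the Yoshida lift of $(\pi,\pi'')$, we get isomorphisms
\begin{equation}\label{chain}
M(\pi)(-d)\xleftarrow{\ \sim\ }M(\sigma_{\chi_0})\xrightarrow{\ \sim\ }M(\Pi'')_T\xleftarrow{\ \sim\ }M(\sigma_{\chi_1})\xrightarrow{\ \sim\ }M(\Pi)_T .
\end{equation}
All four arrows come from geometry. Two of them have to be inverted, which is possible for motivated cycles but is not known for algebraic cycles.

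\subsection*{Comparison with previous work}
The closest earlier work is that of Sweeting \cite{Sw}, who treats $k'_v=k_v+2$. For these weights she proves Theorem \ref{B}, extending a result of Lemma \cite{Le}. For nonempty $S_f$ of even cardinality she constructs a Hodge class that is Galois invariant over the Galois closure of $F$. Theorem \ref{A} replaces that class by a motivated one, descends it to $\Q$, and removes the restriction on the weights. It also answers the question, raised in \cite[\S1]{Sw}, of finding such a class for the constituent of higher weight. For $F=\Q$, the isomorphisms of Galois representations in Corollary \ref{C} are due to Weissauer \cite{We}.

The use of a non-tempered theta lift on a larger Shimura variety, controlled through its Arthur packet, is an idea of Ichino and Prasanna \cite{IP}. They used unitary groups in four variables to study the Jacquet--Langlands correspondence, and they posed the problem of realizing functoriality by absolute Hodge classes. Sweeting uses $\GSp_6$. In both papers the auxiliary class is a Hodge class that is restricted to a product. Here the auxiliary classes carry the motive $M(\pi)$ itself, and we compare two of their restrictions. Our boundary argument is related to the work of Rohlfs and Speh \cite{RS} on residual classes, and to Ma's description \cite{Ma} of the Siegel operator on holomorphic differential forms. The relative trace formula is a simple form of Jacquet's \cite{Ja}.

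\subsection*{Organization of the paper}
Section \ref{s:coh} sets up cohomology and motivated cycles, and \S\ref{s:arch} contains the calculations at real places. Theorem \ref{B} is proved in \S\ref{s:gen}. The representations $\sigma_\chi$ are constructed in \S\ref{s:theta}, and their two restrictions are studied in \S\S\ref{s:siegel} and \ref{s:bdry}. Theorem \ref{A} and Corollary \ref{C} are proved in \S\ref{s:main}.

\section{Cohomology of Shimura varieties and motivated cycles}\label{s:coh}

\subsection{The groups}
\subsubsection{}
Let $L/F$ be a CM quadratic extension, to be chosen in \S\ref{s:theta}. For $n=1,2$, give $L^{2n}$ the basis $\mathsf e_1,\dots,\mathsf e_n,\mathsf f_1,\dots,\mathsf f_n$ and the skew-Hermitian form with matrix $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Let $G_n$ be its similitude group over $F$, with similitude character $\nu$. It contains $\GSp_{2n}$. Write $G=G_2$, $U=\ker(\nu|_G)$ and $H=\GSp_4$, and put
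\[
m(A)=\diag(A,{}^t\bar A^{-1}),\qquad n(X)=\begin{pmatrix}1&X\\0&1\end{pmatrix},\qquad d(\nu)=\diag(1_n,\nu1_n).
\]
Let $Q\subset G$ be the stabilizer of $L\mathsf e_1$, and $N$ its unipotent radical. The Levi factor of $Q$ contains the elements $m(z,1)=m(\diag(z,1))$. It also contains $\iota(\GL_2)$, where $\iota(\gamma)$ acts by $\det\gamma$ on $\mathsf e_1$, by $\gamma$ on $\langle\mathsf e_2,\mathsf f_2\rangle$, and trivially on $\mathsf f_1$.

\subsubsection{}
The diagonal map $\GL_2\to J$ and the inclusions $J\subset H\subset G$ give Shimura data with reflex field $\Q$ on the restrictions of scalars of these four groups. Let $\mathbf G$ be one of them. We write $\mathbf G^\flat$ for the $\Q$-subgroup generated by the derived group and the rational scalars. The Shimura datum factors through $\mathbf G^\flat$. On $G^\flat$ we have $\det=\nu^2$.

A differential form on $S(\mathbf G)$ has a bidegree at each $v\in\Sigma$, and we call this collection of bidegrees its \emph{type}. For $\epsilon\in\{\pm1\}^\Sigma$, right translation by the archimedean element $d(\epsilon)$ acts on cohomology. It commutes with Hecke operators, and it reverses the bidegree at the places where $\epsilon_v=-1$.

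\subsection{Motivic maps}
\subsubsection{}
We use the following results of Andr\'e \cite[Theorems 0.4, 0.6.2 and \S2.5]{An}. Motives over $\C$ for motivated cycles form a semisimple Tannakian category. Hodge classes on abelian varieties are motivated. Motivated classes are absolute Hodge. Let $\mathcal G_{\rm mot}$ be the Tannakian group of the Betti realization. A complex linear map between realizations is a linear combination of motivated correspondences if and only if it commutes with $\mathcal G_{\rm mot}(\C)$.

For a smooth quasi-projective variety $Z$, let $\Hp^n(Z)=W_nH^n(Z)$. If $\bar Z$ is a smooth projective compactification with strict normal crossings boundary, then $\Hp^n(Z)$ is the quotient of $H^n(\bar Z)$ by the images of the Gysin maps of the boundary components \cite{De}. So $\mathcal G_{\rm mot}$ acts on it, compatibly with pullbacks, cup products and proper pushforwards.

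Let $f:\mathcal A\to Z$ be an abelian scheme. The group $H^p(Z,R^qf_*\C)$ is the summand of $H^{p+q}(\mathcal A,\C)$ on which multiplication by $2$ acts as $2^q$. Thus $\mathcal G_{\rm mot}(\C)$ acts on its lowest weight part $\Hp^p(Z,R^qf_*\C)$. Any morphism of variations of Hodge structure $R^qf_*\Q\to R^{q'}f'_*\Q(j)$ induces an equivariant map on $\Hp^p$. Indeed, on a fibre of $\mathcal A\times_Z\mathcal A'$ the morphism is a monodromy-invariant Hodge class, so it is motivated. By the theorem of the fixed part and semisimplicity, it is the restriction of a motivated class on a compactification of $\mathcal A\times_Z\mathcal A'$. The induced map is a Leray component of the correspondence defined by that class.

\subsubsection{}
Let $\mathcal V$ be a complex algebraic representation of $\mathbf G$ on which each $F_v^\times$ acts by $t^{-w}$. A finite \'etale cover of any connected component of $S(\mathbf G)$ at neat level carries the abelian scheme attached to the standard representation of $\mathbf G^\flat$. On this cover, $\mathcal V$ is a summand of some $R^qf_*\C(j)$ for a power of that scheme. All $\mathbf G^\flat$-equivariant maps between such summands come from linear combinations of morphisms of variations of Hodge structure. We therefore get a well-defined action of $\mathcal G_{\rm mot}(\C)$ on the lowest weight part $\Hp^n(S(\mathbf G),\mathcal V)$.

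Each isomorphism $\C\simeq\overline\Q_\ell$ also gives an action of $\Gal(\overline\Q/\Q)$ on this space, through the canonical model. Let $\mathcal G$ be the free product of $\mathcal G_{\rm mot}(\C)$ and one copy of $\Gal(\overline\Q/\Q)$ for each prime $\ell$ and each such isomorphism. We call a linear map \emph{motivic} if it is $\mathcal G$-equivariant.

With the usual Tate twists, the following are motivic: Hecke operators, which act on the abelian schemes by quasi-isogenies; maps induced by morphisms of coefficient representations; pullbacks and proper pushforwards along morphisms of Shimura varieties; and Poincar\'e duality on inner cohomology. The inverse of a motivic bijection is motivic. We use complex coefficients until the end of \S\ref{s:main}.

\subsubsection{}\label{L2}
By the decomposition theorem, $\Hp^n(S(\mathbf G),\mathcal V)$ is the image in $H^n$ of the intersection cohomology of the minimal compactification. By Zucker's conjecture \cite{Lo,SS} and \cite{BC}, it is therefore the image of $H^n(\mathfrak g,K_\infty;\mathcal A_{\rm disc}\otimes\mathcal V)$. Here $\mathcal A_{\rm disc}$ is the space of automorphic forms in the discrete spectrum on which each $F_v^\times$ acts by $t^w$. In particular, $\Hp^n$ is a semisimple Hecke module, and its isotypic projections are motivic.

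\subsection{Yoshida lifts in cohomology}\label{yoshida}
We recall the following from \cite{Ro,We}; see \cite[\S5]{Sw} for a summary. For $|S|$ even, $\Pi_S(\pi,\pi')$ is cuspidal, is not CAP, and has multiplicity one in the discrete spectrum. These representations exhaust a near equivalence class. If $B$ is ramified exactly at $S$, then $\Pi_S(\pi,\pi')$ is the theta lift of $\pi^B\boxtimes\pi'^B$, where the superscript denotes the Jacquet--Langlands transfer. At a real place $v$, its restriction to $\Sp_4(\R)$ is a sum of two discrete series. Each has one-dimensional cohomology. The bidegrees are $(2,1),(1,2)$ if $v\notin S$, and $(3,0),(0,3)$ if $v\in S$.

It follows that $M(\Pi)$ is a direct sum of lines of distinct types. The subspace $M(\Pi)_I$ is the sum of the $2^d$ lines whose bidegree is $(3,0)$ or $(0,3)$ exactly at $I$. Likewise $M(\pi)$ is a sum of $2^d$ lines of distinct types. Neither space changes if $H_!$ is replaced by $H_c$, $\Hp$ or $H$.

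The $\Pi_f$-component of a closed form of moderate growth is determined by integrating it against the cuspidal harmonic forms attached to $\Pi_f^\vee$ \cite[\S5]{Bo}. In particular, if the form has pure type, its component lies in $\Pi_f\otimes{}$(the line of that type). The same holds for $\pi_f$.

\section{Archimedean calculations}\label{s:arch}
In this section we fix $v\in\Sigma$, and omit it from the notation for weights.

\subsection{Cohomological representations}
\subsubsection{}\label{table}
Fix $L_v\simeq\C$. Let $K=U(2)\times U(2)$ and $K_H=U(2)$ be the standard maximal compact subgroups of $U(2,2)$ and $\Sp_4(\R)$. Let $\p\supset\p_H$ be the complexified Cartan complements. Choose a weight basis $\zeta_1,\dots,\zeta_4$ of $\C^4$, with weights $e_1,\dots,e_4$, such that $K$ preserves $\langle\zeta_1,\zeta_2\rangle$ and $\langle\zeta_3,\zeta_4\rangle$. We arrange that the $e_i$ restrict to $s_1,s_2,-s_1,-s_2$ on the compact torus of $\Sp_4(\R)$.

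The following table defines a $\theta$-stable parabolic subalgebra $\mathfrak q$ of $\mathfrak{gl}_4$, with nilradical $\mathfrak u$ and Levi subgroup $U(1)^2\times U(1,1)$, together with several weights.
\[
\begin{array}{c|c|c}
 & v\notin T & v\in T\\ \hline
\text{ordering defining }\mathfrak q & e_1>e_4>e_2=e_3 & e_1>e_2=e_3>e_4\\
\text{roots of }\mathfrak u\cap\p & e_1-e_3,\ e_1-e_4,\ e_4-e_2 & e_1-e_3,\ e_1-e_4,\ e_2-e_4\\
\text{their restrictions} & 2s_1,\ s_1+s_2,\ -2s_2 & 2s_1,\ s_1+s_2,\ 2s_2\\
\lambda & (a+1,1,1,b+1) & (a,0,0,-b)\\
l=\sum\lambda_i & k' & k'-2\\
(\alpha,\beta) & (a+3,b+1) & (a+1,b+1)\\
\mu=\lambda+2\rho(\mathfrak u\cap\p) & (\alpha,0,0,\beta) & (\alpha+1,1,-1,-\beta-1)\\
\mu_H=\text{restriction of }\mu & (\alpha,-\beta) & (\alpha+2,\beta+2)
\end{array}
\]
Let $F_\lambda$ and $F_{a,b}$ be the irreducible representations of $\GL_4$ and $\Sp_4$ with extremal weights $\lambda$ and $(a,b)$. Let $y_\lambda\in F_\lambda$ have weight $\lambda$. Inner products on finite-dimensional representations will be invariant under the compact forms containing $K$ and $K_H$.

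\subsubsection{}\label{vz}
Put $\sigma_v=A_{\mathfrak q}(\lambda)$. By \cite{VZ}, it contains the $K$-type $\mu$ once, and its cohomology with coefficients in $F_\lambda^\vee$ begins in degree $3$. There it is the line $\Hom_K(\wedge^3\p\otimes F_\lambda,\sigma_v)$. A generator $c$ is the orthogonal projection onto the copy of $\mu$ generated by $X\otimes y_\lambda$, where $X$ spans $\wedge^3(\mathfrak u\cap\p)$.

Let $\Pi_v^0$ be the discrete series of $\Sp_4(\R)$ with minimal $K_H$-type $\mu_H$. Its other $K_H$-types are obtained by adding sums of the three restricted roots to $\mu_H$. Its cohomology with coefficients in $F_{a,b}^\vee$ is the line $\Hom_{K_H}(\wedge^3\p_H\otimes F_{a,b},\Pi_v^0)$. A generator $c_H$ is the orthogonal projection onto the copy of $\mu_H$ with highest weight vector $X_H\otimes y$. Here $X_H$ is the wedge of the root vectors for the three restricted roots, and $y\in F_{a,b}$ has the weight obtained by restricting $\lambda$.

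By the Clebsch--Gordan rule, $\mu_H$ occurs exactly once in $\mu|_{K_H}$.

\begin{lemma}\label{branch}
There is an $\Sp_4$-embedding $F_{a,b}\subset F_\lambda$ for which $c(X_H\otimes y)$ is a nonzero highest weight vector of $\mu_H\subset\mu$.
\end{lemma}
\begin{proof}
We first find an embedding with $\langle y,y_\lambda\rangle\ne0$. If $v\notin T$, then up to a determinant twist
\[
y_\lambda=\zeta_1^{\otimes(a-b)}\otimes(\zeta_1\wedge\zeta_4)^{\otimes b}.
\]
The plane $\langle\zeta_1,\zeta_4\rangle$ is Lagrangian, so $y=y_\lambda$ generates a copy of $F_{a,b}$.

If $v\in T$, the $K$-span of $y_\lambda$ is $\Sym^a\langle\zeta_1,\zeta_2\rangle\otimes\Sym^b\langle\zeta_3^*,\zeta_4^*\rangle$. It is killed by the root vectors for $2s_1$, $s_1+s_2$ and $2s_2$. As a $K_H$-module it is $\Sym^a\C^2\otimes\Sym^b\C^2$, with $y_\lambda=\zeta_1^a\otimes\zeta_2^b$. The vector
\[
y=\sum_j(-1)^j\binom bj\zeta_1^{a-j}\zeta_2^j\otimes\zeta_1^j\zeta_2^{b-j}
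\]
is $K_H$-highest of weight $(a,b)$. So it generates a copy of $F_{a,b}$, and it is not orthogonal to $y_\lambda$.

We also have $\langle X_H,X\rangle\neq0$. Indeed, the long root vectors of $\mathfrak{sp}_4$ are root vectors of $\mathfrak{gl}_4$, and the root vector for $s_1+s_2$ has nonzero components along both $e_1-e_4$ and $e_2-e_3$. Hence $\langle X_H\otimes y,X\otimes y_\lambda\rangle\ne0$. Thus $c(X_H\otimes y)\neq0$, and it is $K_H$-highest of weight $\mu_H$ because $X_H\otimes y$ is.
\end{proof}

\subsection{Theta correspondence}
\subsubsection{}\label{fock}
Let $W_v$ be a Hermitian plane, of signature $(1,1)$ if $v\notin T$ and $(2,0)$ if $v\in T$. Take an orthogonal basis, with signs $\delta_1=1,\delta_2$ and torus weights $\varpi_1,\varpi_2$. This torus is a maximal torus of both $U(W_v)$ and the special orthogonal group $\SO(W_v)$ of the underlying real quadratic space.

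Let $\tau_v$ and $\rho_v$ be the irreducible representations of $U(W_v)$ and $\SO(W_v)^0$ generated by a vector $r$ of weight $\alpha\varpi_1-\delta_2\beta\varpi_2$, as follows. For $v\notin T$ they are the discrete series with minimal type $\C r$. For $v\in T$, the vector $r$ is a highest weight vector. In terms of the two simple factors of $\SO(W_v)^0$, the representation $\rho_v$ has lowest weights $(k,k')$ in the first case, and is $\Sym^{k-2}\boxtimes\Sym^{k'-2}$ in the second. The centre of $U(W_v)$ acts on $\tau_v$ by $z^l$.

The dual pairs $U(2,2)\times U(W_v)$, with trivial splitting characters, and $\Sp_4(\R)\times O(W_v)$ share a Fock model $\mathcal F=\C[z_{ij}]$, where $1\le i\le4$ and $1\le j\le2$. With the appropriate labelling of the two definite planes in $\C^4$, the variable $z_{ij}$ has weight $\delta_j(e_i-\varpi_j)$ for $i\le2$, and $-\delta_j(e_i-\varpi_j)$ for $i\geq3$. The constants have weight $\frac12(\delta_1+\delta_2)(1,1,-1,-1)$. Thus
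\[
\varphi_v=z_{11}^\alpha z_{42}^\beta
\]
is $K$-highest of weight $\mu$, and its $U(W_v)$-weight is opposite to that of $r$.

By \cite[Theorem 6.2]{Li} and \cite{KV}, the theta lift of $\tau_v$ is $\sigma_v$, and the theta lift of the irreducible representation $\tilde\rho_v=\Ind_{\SO(W_v)^0}^{O(W_v)}\rho_v$ is $\Pi_v^0$. Our convention is that the lift of $\tau_v$ is a quotient of $\mathcal F\otimes\tau_v$.

\begin{lemma}\label{test}
Under any nonzero $\Sp_4$-equivariant, $\SO(W_v)^0$-invariant map of Harish-Chandra modules $\mathcal F\otimes\rho_v\to\Pi_v^0$, the image of $\varphi_v\otimes r$ has nonzero component in $\mu_H$.
\end{lemma}
\begin{proof}
By Frobenius reciprocity the map comes from a surjection $\mathcal F\to\Pi_v^0\otimes\tilde\rho_v^\vee$. By \cite[\S\S3--4]{Ho}, this surjection is injective on the joint harmonics attached to any type of minimal degree in $\tilde\rho_v^\vee$.

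Let $v\notin T$. The $O(2)\times O(2)$-type containing the weights $(k+2i,k'+2j)$ has degree at least $\max(k+2i,k'+2j)$. So the type containing $r$, which has degree $\alpha+\beta=k'$, is of minimal degree. Its joint harmonics have $K_H$-type $\mu_H$ and contain $\varphi_v$. The weight of $r$ occurs once in this type, and the lemma follows.

Let $v\in T$. Then $\mathcal F$ is a multiplicity-free orthogonal direct sum of irreducible modules for the dual pair. By \cite{KV}, the joint harmonic vector in $\mu_H\otimes\tilde\rho_v^\vee$ with the same weights as $\varphi_v$ is
$z_{11}^{\alpha-\beta}(z_{11}z_{42}-z_{21}z_{32})^\beta$,
after rescaling the variables. It is not orthogonal to the monomial $\varphi_v$.
\end{proof}

\subsection{Constant terms}
\subsubsection{}\label{kostant}
The group $Q_v=Q(F_v)\cap U(2,2)$ has Levi factor $\C^\times\times U(1,1)$. Write $|z|_\C=z\bar z$. The modulus character of $Q_v$ is $|z|_\C^3$. The complexified Levi factor is $\GL_1\times\GL_2\times\GL_1$, in which $z\in\C^\times$ is the element $(z,1,\bar z^{-1})$. Let $\n_v$ be the complexified Lie algebra of $N(F_v)$.

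Let $\lambda^*$ be the highest weight of $F_\lambda^\vee$, and put $\rho=(\frac32,\frac12,-\frac12,-\frac32)$. By Kostant's theorem \cite{Ko}, $H^*(\n_v,F_\lambda^\vee)$ is the sum of the Levi modules with highest weights $\mathsf w(\lambda^*+\rho)-\rho$. Here $\mathsf w$ runs through the minimal coset representatives, and the degree is the length of $\mathsf w$.

The group $\C^\times$ acts on such a module by $|z|_\C^{-1}$ exactly when $\mathsf w(\lambda^*+\rho)=(\frac12,*,*,-\frac12)$. In both columns of the table, $\frac12$ and $-\frac12$ are entries of $\lambda^*+\rho$, necessarily in adjacent positions $i,i+1$. So there is exactly one such $\mathsf w$, and its length is $(i-1)+(3-i)=2$. Denote the corresponding module by
\[
V_v^\dagger\subset H^2(\n_v,F_\lambda^\vee).
\]

\begin{lemma}\label{ct}
Let $\delta$ be a discrete series of $U(1,1)$, and suppose that there is a nonzero $(\Lie Q_v,K\cap Q_v)$-map $\sigma_v\to|\cdot|_\C\boxtimes\delta$. Then $\delta$ is determined by $\sigma_v$, and the map is unique up to a scalar. It induces an injection
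\[
H^3(\mathfrak{gl}_4,K;\sigma_v\otimes F_\lambda^\vee)\hookrightarrow H^3\bigl(\Lie Q_v,K\cap Q_v;(|\cdot|_\C\boxtimes\delta)\otimes F_\lambda^\vee\bigr)=H^1(\mathfrak{sl}_2,\SO(2);\delta\otimes V_v^\dagger).
\]
\end{lemma}
\begin{proof}
By Frobenius reciprocity, $\sigma_v$ embeds in the normalized induction $I=\Ind_{Q_v}(|\cdot|_\C^{-1/2}\boxtimes\delta)$. So it is the Langlands subrepresentation of $I$, which gives both uniqueness assertions.

Every constituent of $I/\sigma_v$ has a Langlands exponent of strictly smaller length \cite[IV.4.13]{BW}. Consider any irreducible representation with the infinitesimal character of $F_\lambda$. It is the Langlands constituent of a representation induced from a discrete series of $(\C^\times)^j\times U(2-j,2-j)$. The characters of $\C^\times$ involved have absolute value $|z|_\C^{(x-x')/2}$, where $x\ne x'$ are entries of the infinitesimal character. Since $|x-x'|\geq1$, the exponent is at least as long as that of $I$ unless $j=0$.

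Hence all constituents of $I/\sigma_v$ are discrete series, which have cohomology only in degree $4$. The long exact sequence shows that $H^3(\sigma_v\otimes F_\lambda^\vee)\to H^3(I\otimes F_\lambda^\vee)$ is injective. Shapiro's lemma identifies the target with the cohomology of $\Lie Q_v$ in the statement. In the Hochschild--Serre spectral sequence for $\n_v$ only $V_v^\dagger$ contributes, because $\C^\times$ is central in the Levi factor. Since $\delta$ has cohomology only in degree $1$, we get the last equality; see \cite[III.3.3]{BW}.
\end{proof}

\section{Proof of Theorem \ref{B}: special cycles in the generic case}\label{s:gen}

\subsection{Test vectors}
Let $v\notin T$, so that $\alpha-\beta=k$ and $\alpha+\beta=k'$. Let $\mathfrak j=\mathfrak{sl}_2\oplus\mathfrak{sl}_2\subset\mathfrak{sp}_4$ have roots $\pm2s_1,\pm2s_2$. Write $X_\gamma$ for the root vector of a root $\gamma$, and $X_\pm$ for $X_{\pm(s_1+s_2)}$. Let $x_j\in\mu_H\subset\Pi_v^0$ have weight $(\alpha-j,-\beta+j)$, for $0\le j\le k'$. In particular $x_\beta$ has weight $(k,0)$.

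\begin{lemma}\label{Jtest}
If $\ell:\Pi_v^0\to\pi_v\boxtimes1$ is a nonzero $\mathfrak j$-equivariant map, then $\ell(x_\beta)\ne0$.
\end{lemma}
\begin{proof}
The map $\ell$ kills every weight vector with nonzero second coordinate. Suppose that $\ell(x_\beta)=0$, so that $\ell(\mu_H)=0$. Let $P_n$ be the span of the products of at most $n$ elements of $\p_H$ applied to $\mu_H$. We show by induction that $\ell(P_n)=0$ for all $n$, which is a contradiction.

By \S\ref{vz}, the types $(\alpha-1,-\beta-1)$, $(\alpha-2,-\beta)$ and $(\alpha,-\beta+2)$ do not occur in $\Pi_v^0$. The absence of the first two means that $\p_H^-\otimes\mu_H\to\Pi_v^0$ factors through the multiplication map $\Sym^2\otimes\Sym^{k'}\to\Sym^{k'+2}$. Therefore
\begin{equation}\label{rel}
X_-x_j\in(\mathfrak j\cap\p_H)\mu_H\ \text{ for all }j,\qquad X_{-2s_1}x_0\in\C X_{-2s_2}x_2 .
\end{equation}
The third type is the copy of $\Sym^{k'-2}$ in $\p_H^+\otimes\mu_H$. In terms of polynomials in $t_1,t_2$, it consists of the tensors $t_1^2\otimes t_2^2p-2t_1t_2\otimes t_1t_2p+t_2^2\otimes t_1^2p$. Its absence gives $X_+x_j\in(\mathfrak j\cap\p_H)\mu_H$ for $0<j<k'$.

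The factors of a product of length $n$ commute modulo $P_{n-2}$. So $P_n$ is spanned by $P_{n-1}+\mathfrak jP_{n-1}$ together with $X_+^nx_0$ and $X_+^nx_{k'}$. These two vectors have weights $(\alpha+n,n-\beta)$ and $(n-\beta,\alpha+n)$. Assuming $\ell(P_{n-1})=0$, the only case left is $n=\beta$ and the vector $x=X_+^\beta x_0$, of weight $(k',0)$. By \eqref{rel},
\[
X_{-2s_1}x\in\C X_{-2s_2}X_+^\beta x_2+P_{\beta-1}.
\]
Hence $X_{-2s_1}\ell(x)=0$. The lowering operator is injective on the weight $k'$ space of $\pi_v$, because $k'>k$. So $\ell(x)=0$.
\end{proof}

\begin{lemma}\label{Jcoh}
Let $y_0$ be a highest weight vector of $\Sym^{k-2}\boxtimes1\subset F_{a,b}$, and put $X_0=X_{2s_1}\wedge X_{2s_2}\wedge X_{-2s_2}$. Then $c_H(X_0\otimes y_0)$ is a nonzero multiple of $x_\beta$.
\end{lemma}
\begin{proof}
The weight is $(k,0)$, so only the nonvanishing needs proof. Let $o$ be the $\mathfrak j$-invariant vector in the five-dimensional summand of $\wedge^2\C^4$. It lies in the $K_H$-span of $\zeta_1\wedge\zeta_4$. Realize $F_{a,b}$ as in Lemma \ref{branch}, and take for $y_0$ the orthogonal projection of $\zeta_1^{\otimes(a-b)}\otimes o^{\otimes b}$ to $F_{a,b}$. For $\kappa\in K_H$ we have
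\[
\langle\kappa(X_H\otimes y),X_0\otimes y_0\rangle=\langle\kappa X_H,X_0\rangle\,\langle\kappa\zeta_1,\zeta_1\rangle^{a-b}\,\langle\kappa(\zeta_1\wedge\zeta_4),o\rangle^b .
\]
None of the three factors vanishes identically. For the first, this holds because $X_H$ generates the Cartan component of $\wedge^2\p_H^+\otimes\p_H^-$ and $X_0$ is a pure tensor. They are analytic functions on a connected group, so their product is nonzero. This shows both that $y_0\neq0$ and that $c_H(X_0\otimes y_0)\ne0$.
\end{proof}

\subsection{The global argument}
\begin{proof}[Proof of Theorem \ref{B}]
Our hypotheses are stable under passing to contragredients. By Poincar\'e duality, it is therefore enough to study the pairing between $\Pi_f\otimes M(\Pi)$ and $\pi_f^\vee\otimes M(\pi^\vee)$ given by integration over $S(J)$. Its values are linear combinations of the periods
\[
\mathcal P(\Phi,f)=\int_{\A^\times J(F)\backslash J(\A)}\Phi(h_1,h_2)f(h_1)\,dh,\qquad\Phi\in\Pi_S(\pi,\pi'),\quad f\in\pi^\vee .
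\]
By \cite[Theorem 3]{Sw}, which has no hypothesis on the weights, $\mathcal P\ne0$ if and only if $S=\emptyset$. So the pairing vanishes if $S_f\ne\emptyset$, and it always vanishes on $M(\Pi)_I$ for $I\neq\emptyset$.

Let $S=\emptyset$. The group $J(F_\infty)$ meets every component of $H(F_\infty)$, so $\mathcal P$ is nonzero on $(\bigotimes_v\Pi_v^0\otimes\Pi_f)\otimes\pi^\vee$. Apply Lemma \ref{Jtest} at one real place at a time. We find $\Phi$ and $f$ with $\mathcal P(\Phi,f)\neq0$, such that $\Phi_v=x_{\beta_v}$ and $f_v$ has weight $-k_v$ for all $v\in\Sigma$. By Lemma \ref{Jcoh}, the pairing of the corresponding harmonic forms is a nonzero multiple of $\mathcal P(\Phi,f)$.

Fix the finite components of $\Phi$ and $f$. The resulting pairing of $M(\Pi)_\emptyset$ with $M(\pi^\vee)$ is diagonal with respect to types, and one diagonal entry is nonzero. The elements $d(\epsilon)\in J(F_\infty)$ preserve the pairing up to sign and permute the types transitively. Hence the pairing is perfect.
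\end{proof}

\section{Non-tempered theta lifts on $\GU(2,2)$}\label{s:theta}

\subsection{The seesaw}
\subsubsection{}
From here through \S\ref{s:rtf}, assume that $S=S_f\cup T$ is nonempty and of even cardinality. Let $B$ be the quaternion division algebra ramified exactly at $S$. Infinitely many CM quadratic extensions $L/F$ embed in $B$. We choose one whose quadratic character $\eta$ satisfies $\pi\not\simeq\pi\otimes\eta$. By strong multiplicity one, there is a finite place $v_0$ with $\pi_{v_0}\not\simeq\pi_{v_0}\otimes\eta_{v_0}$. This place does not split in $L$.

Let $\GSO(B)=(B^\times\times B^\times)/F^\times$ act on $B$ by $(b_1,b_2)x=b_1x\bar b_2$. The action of $1\times L^\times$ makes $B$ a two-dimensional $L$-vector space $W$. The reduced norm is an anisotropic Hermitian form on $W$, and
\[
\GU(W)=(B^\times\times L^\times)/F^\times\subset\GSO(B).
\]
The similitude factors of either group, over $F$ or over $\A$, are the elements that are positive at $T$.

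Let $\mathcal X$ be the set of Hecke characters $\chi$ of $L$ such that $\chi|_{\A^\times}=\omega$ and $\chi_v(z)=z^{l_v}$ for $|z|=1$ and all $v\in\Sigma$, with $l_v$ as in \S\ref{table}. Put $[L^\times]=\A^\times L^\times\backslash\A_L^\times$. We say that $\pi$ \emph{has a $\chi$-period} if $\int_{[L^\times]}f\chi^{-1}\neq0$ for some $f\in\pi^B$. By complex conjugation, it is equivalent that $\int_{[L^\times]}f^\vee\chi\ne0$ for some $f^\vee\in(\pi^B)^\vee$. We use the same terminology for other representations with central character $\omega$.

\subsubsection{}
Fix a nontrivial character $\psi$ of $F\backslash\A$. The Weil representation $\Omega$ with trivial splitting characters \cite{Ku} acts on $\mathcal S(W_\A^n)$. It extends to the pairs $(g,h)\in G_n(\A)\times\GU(W)(\A)$ with equal similitude factors, and satisfies
\begin{equation}\label{weil}
\begin{gathered}
\Omega(m(A),1)\varphi(x)=|\det A|_L\,\varphi(xA),\qquad\Omega(n(X),1)\varphi(x)=\psi(\operatorname{tr}X(x,x))\varphi(x),\\
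\Omega(d(\nu(h)),h)\varphi(x)=|\nu(h)|^{-n}\varphi(h^{-1}x).
\end{gathered}
\end{equation}
The Weil representation for $\GSp_{2n}\times\GSO(B)$ acts on the same space, and the two agree where both are defined. Put $\theta(g,h;\varphi)=\sum_{x\in W^n}\Omega(g,h)\varphi(x)$. For $f\in\pi^B$ and $\chi\in\mathcal X$, define
\[
\theta_n^\chi(f,\varphi)(g)=\int_{U(W)(F)\backslash U(W)(\A)}\theta(g,h_1h;\varphi)\,(f\boxtimes\chi)(h_1h)\,dh_1,\qquad\nu(h)=\nu(g).
\]
This makes sense when $\nu(g)$ is positive at $T$, and it extends uniquely to an automorphic form on $G_n(\A)$.

For a cusp form $\Phi$ on $\GSp_{2n}(\A)$ with central character $\omega^{-1}$, define its lift $\theta(\Phi,\varphi)$ to $\GSO(B)$ in the same way. Exchanging the order of integration gives the seesaw identity
\begin{equation}\label{seesaw}
\int_{[\mathrm{PGSp}_{2n}]}\theta_n^\chi(f,\varphi)\,\Phi=C\int_{[PB^\times]}\int_{[L^\times]}\theta(\Phi,\varphi)(b,t)f(b)\chi(t)\,dt\,db,\qquad C>0 .
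\end{equation}
Here the brackets denote adelic quotients. All integrals converge absolutely, since $W$ is anisotropic and $\Phi$ is cuspidal.

\begin{lemma}\label{constant}
\begin{enumerate}
\item The restriction of $\theta_1^\chi(f,\varphi)$ to $\GL_2(\A)$ lies in $\pi$. If $\pi$ has a $\chi$-period, it is nonzero for some $f$ and $\varphi$.
\item The form $\theta_2^\chi(f,\varphi)$ lies in $\mathcal A_{\rm disc}$, and its constant term along $N$ satisfies
\[
\theta_2^\chi(f,\varphi)_N\bigl(m(z,1)\iota(\gamma)\bigr)=|z|_L\,|\det\gamma|\;\theta_1^\chi(f,\varphi(0,\cdot))(\gamma).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Since $W$ is anisotropic, only $x=0$ contributes to the constant term of $\theta_n^\chi$ along the Siegel parabolic. This contribution vanishes, because the forms in $\pi^B$ have integral zero over the norm one group of $B$. In particular $\theta_1^\chi$ is cuspidal.

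By Shimizu's theorem \cite{Sh}, the lift to $\GSO(B)$ of a cuspidal representation $\varrho$ of $\GL_2$ is $\varrho^B\boxtimes\varrho^B$, or zero if $\varrho^B$ does not exist. So \eqref{seesaw} vanishes for $\Phi\in\varrho$ unless $\varrho=\pi^\vee$. For $\varrho=\pi^\vee$, it is nonzero for some data if $\pi$ has a $\chi$-period. This proves (1).

Integration over the centre of $N$ leaves only the terms $x=(0,x_2)$ of the theta series, and these are invariant under $N(\A)$. The formula in (2) now follows from \eqref{weil} and the identity $\iota(\diag(1,\nu))=m(\nu,1)d(\nu)$. Thus the only normalized cuspidal exponent along a proper parabolic is $|z|_L^{1-3/2}$. It is negative, so Langlands' criterion \cite[I.4.11]{MW} gives square integrability.
\end{proof}

\subsection{The representation $\sigma_\chi$}
Put $G^+=G(F_\infty)^0\times G(\A_f)$ and $G(F)^+=G(F)\cap G^+$. For $v\in\Sigma$, the representation $\tau_v$ of \S\ref{fock} is the constituent of $(\pi_v^B\boxtimes\chi_v)|_{U(W_v)}$ generated by an extreme weight vector $f_v\in\pi_v^B$. Let $\sigma_\chi$ be the $G^+$-module spanned by the forms $\theta_2^\chi(f,\varphi)$ with $f\in\bigotimes_v\tau_v\otimes\pi_f^B$. We pass freely between Harish-Chandra modules and their smooth globalizations. In the rest of this section we assume $\sigma_\chi\neq0$, which will hold for the characters we use.

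\begin{lemma}\label{irred}
The module $\sigma_\chi$ is irreducible, of the form $\bigotimes_{v\in\Sigma}\sigma_v\otimes\sigma_f$. The restriction of $\sigma_f$ to $U(\A_f)$ is a direct sum of pairwise non-isomorphic irreducible representations, which $G(F)^+$ permutes transitively.
\end{lemma}
\begin{proof}
At each finite place, the product of $U(W)$ and the centre has index at most two in $\GU(W)$. So the restriction of $\pi_f^B\boxtimes\chi_f$ to $U(W)(\A_f)$ is a multiplicity-free sum $\bigoplus_i\tau^i$, whose terms are permuted transitively by $\GU(W)(\A_f)$. The local restriction at $v_0$ is irreducible, because $\pi_{v_0}\not\simeq\pi_{v_0}\otimes\eta_{v_0}$.

By Lemma \ref{constant}, $\sigma_\chi$ is semisimple under $G^+$, hence under $U(\A)$. Howe duality \cite{Ho,GT} then shows that the lifts of $\bigotimes_v\tau_v\otimes\tau^i$ span a module that is either zero or irreducible. In the latter case it is $\bigotimes_v\sigma_v\otimes\theta(\tau^i)$, and distinct $i$ give non-isomorphic modules. An element $g\in G(\A_f)$ permutes these modules as any $h$ with $\nu(h)=\nu(g)$ permutes the $\tau^i$. So all of them are nonzero, and $\sigma_\chi$ is irreducible.

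The permutation action factors through $\nu$, and it is trivial on $F_{v_0}^\times\cdot N_{L/F}(\A_{L,f}^\times)$. Since $v_0$ is not split, class field theory gives $\A^\times=F^\times F_{v_0}^\times N_{L/F}(\A_L^\times)$. If a finite idele is decomposed in this way, its factor in $F^\times$ is totally positive. Hence $G(F)^+$ acts transitively.
\end{proof}

\subsection{Contribution to cohomology}
Let $V_\lambda$ be the extension of $\bigotimes_vF_{\lambda_v}^\vee$ to an algebraic representation of $G(F_\infty)$ on which each $F_v^\times$ acts by $t^{-w}$. It exists because $l_v\equiv w\pmod2$. Define the $\mathcal G$-module
\[
M(\sigma_\chi)=\Hom_{G(\A_f)}\bigl(\sigma_f,\Hp^{3d}(S(G),V_\lambda)\bigr).
\]
The cocycles $c$ of \S\ref{vz} define an element $\mathbf e\in M(\sigma_\chi)$. Let $\mathbf e_\epsilon$ be its translate by $d(\epsilon)$. The $\mathbf e_\epsilon$ are represented by forms of $2^d$ distinct types, namely those that occur in $M(\Pi)_T$.

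\begin{prop}\label{span}
The vectors $\mathbf e_\epsilon$ span $M(\sigma_\chi)$.
\end{prop}
\begin{proof}
Fix an irreducible $U(\A_f)$-summand $\sigma_f^0$ of $\sigma_f$. For any irreducible representation $\sigma_\infty'$ of $G(F_\infty)^0$, restriction of functions gives a map
\begin{equation}\label{resU}
\Hom_{G^+}(\sigma_\infty'\otimes\sigma_f,\mathcal A_{\rm disc}(G))\longrightarrow\Hom_{U(\A)}(\sigma'_\infty\otimes\sigma_f^0,\mathcal A_{\rm disc}(U)).
\end{equation}
We claim that it is injective. Let $j$ be in the kernel. For $\gamma\in G(F)^+$ and $g\in U(\A)$ we have $j(\gamma x)(g)=j(x)(\gamma^{-1}g\gamma)$. By Lemma \ref{irred}, $j(x)$ therefore vanishes on $U(\A)$ for every $x\in\sigma_\infty'\otimes\sigma_f$. In particular $j(x)(1)=0$ for all $x$. So every $j(x)$ vanishes on $G(F)G^+=G(\A)$, as claimed.

By \cite[Theorem 2.5.2]{Mok}, each near equivalence class in the discrete spectrum of the quasi-split group $U$ is a sum of members of one global Arthur packet, each member being taken at most once. The local packets are multiplicity free at finite places \cite{Moe}. At real places with regular integral infinitesimal character, they are the Adams--Johnson packets \cite{AMR}. So the target of \eqref{resU} has dimension at most one.

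By the unramified theta correspondence \cite[Appendix]{Liu}, the parameter determined by $\sigma_f^0$ is $\tau_L\boxplus1[2]$. Here $\tau_L$ is a twist of the base change of $\pi$ to $L$, which is cuspidal by the choice of $L$. The packet at $v\in\Sigma$ contains $\sigma_v$. It is thus the Adams--Johnson packet for the complex conjugacy class of $\mathfrak q$, and has four members. Two have Levi subgroup $U(1)^2\times U(2)$; they are discrete series, with cohomology in degree $4$. The other two have Levi subgroup $U(1)^2\times U(1,1)$; they are $\sigma_v$ and its conjugate by $d(-1)$.

In total degree $3d$, only these last two members can occur at each place, and each has one-dimensional $H^3$. So the multiplicity space of $\sigma_f$ in $H^{3d}(\mathfrak g,K_\infty;\mathcal A_{\rm disc}\otimes V_\lambda)$ is spanned by the $2^d$ translates of $\bigotimes_vc$. By \S\ref{L2}, it surjects onto $M(\sigma_\chi)$.
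\end{proof}

\section{Restriction to the Siegel variety}\label{s:siegel}

Write $\Pi=\Pi_S(\pi,\pi')$. The duals of the embeddings in Lemma \ref{branch} give an $H$-equivariant map $V_\lambda\to V_{a,b}$.

\begin{prop}\label{siegel}
Suppose that $\pi'$ has a $\chi$-period, where $\chi\in\mathcal X$. Then $\sigma_\chi\neq0$, and there is a motivic injection $M(\sigma_\chi)\to M(\Pi)$ with image $M(\Pi)_T$.
\end{prop}
\begin{proof}
For $v\in\Sigma$, let $f'_v\in\pi_v'^B$ span the $\chi_v$-eigenspace of $L_v^\times$. Then $r=f_v\otimes f_v'$ generates the representation $\rho_v$ of \S\ref{fock}. Let $\Phi_v\in(\Pi_v^0)^\vee$ be the vector of weight $-\mu_H$ in the minimal type. Call a triple $(\varphi,\Phi,f)\in\mathcal S(W_\A^2)\times\Pi^\vee\times\pi^B$ \emph{standard} if its archimedean components are $\varphi_v$, $\Phi_v$ and $f_v$. We first show that \eqref{seesaw} is nonzero for some standard triple.

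Since $\Pi$ is the theta lift of $\pi^B\boxtimes\pi'^B$, the form
\[
(\varphi,\Phi,f\otimes f')\longmapsto\int_{[PB^\times]^2}\theta(\Phi,\varphi)(b,b')f(b)f'(b')\,db\,db'
\]
is nonzero. By equivariance, it remains nonzero when $f\otimes f'$ is confined to $\rho_v$ at each real place. It then factors through the component $(\Pi_v^0)^\vee$ of $\Pi_v^\vee$, by \S\ref{fock}. Applying Lemma \ref{test} at one place at a time, we see that
\[
f^*(b')=\int_{[PB^\times]}\theta(\Phi,\varphi)(b,b')f(b)\,db
\]
is a nonzero function for some standard triple.

Let $\varrho_1\boxtimes\varrho_2$ be a constituent of the lift of $\Pi^\vee$. The unramified correspondence gives $\{\varrho_{1,v},\varrho_{2,v}\}=\{\pi_v^\vee,\pi_v'^\vee\}$ as multisets, for almost all $v$. Only constituents with $\varrho_1=(\pi^B)^\vee$ contribute to $f^*$, so $f^*\in(\pi'^B)^\vee$ by strong multiplicity one. For standard triples, $f^*$ transforms under $L_\infty^\times$ by $\chi_\infty^{-1}$. This eigenspace is irreducible under $B^\times(\A_f)$. The span of the functions $f^*$ is nonzero and stable under that group, so it is the whole eigenspace. Since $\pi'$ has a $\chi$-period, we have $\int_{[L^\times]}f^*\chi\neq0$ for some standard triple. By \eqref{seesaw},
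\begin{equation}\label{nonzero}
\int_{[\mathrm{PGSp}_4]}\theta_2^\chi(f,\varphi)\,\Phi\neq0 .
\end{equation}

In particular $\sigma_\chi\ne0$. Write $\theta_2^\chi(f,\varphi)=x\otimes u$ and $\Phi=\bigotimes_v\Phi_v\otimes u^\vee$, where $x$ is a highest weight vector of $\bigotimes_v\mu$, $u\in\sigma_f$ and $u^\vee\in\Pi_f^\vee$. Define a motivic map
\[
R:M(\sigma_\chi)\xrightarrow{\ u\ }\Hp^{3d}(S(G),V_\lambda)\longrightarrow\Hp^{3d}(S(H),V_{a,b})\longrightarrow\Pi_f\otimes M(\Pi)\xrightarrow{\ u^\vee\ }M(\Pi).
\]
With $u$ and $u^\vee$ fixed, integration over $[\mathrm{PGSp}_4]$ gives an $\Sp_4(F_\infty)$-equivariant map $p:\bigotimes_v\sigma_v\to\bigotimes_v\Pi_v^0$. By \eqref{nonzero}, $p(x)$ has a nonzero component in $\bigotimes_v\mu_H$. So $p$ is nonzero on the unique copy of $\bigotimes_v\mu_H$ in $\bigotimes_v\mu$. By Lemma \ref{branch}, the restriction of the cocycle $p\circ\bigotimes_vc$ to $H$ is nonzero, and hence is a nonzero multiple of $\bigotimes_vc_H$.

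By \S\ref{yoshida}, $R(\mathbf e)$ therefore spans the line of its type in $M(\Pi)_T$. The map $R$ commutes with the elements $d(\epsilon)$. So the $R(\mathbf e_\epsilon)$ form a basis of $M(\Pi)_T$, and Proposition \ref{span} finishes the proof.
\end{proof}

\section{Restriction to the boundary}\label{s:bdry}

\subsection{A motivic boundary map}
\subsubsection{}
Let $P=N\rtimes\iota(\GL_2^\flat)\subset G^\flat$ and $\n=\bigoplus_v\n_v$. We use neat level subgroups that respect the semidirect products below. For an arithmetic group $\Gamma_N\rtimes\Gamma\subset P(\Q)$, the theorem of Nomizu and van Est, together with the semisimplicity of representations of $\GL_2^\flat$, gives a natural decomposition
\begin{equation}\label{vanest}
H^n(\Gamma_N\rtimes\Gamma,V_\lambda)=\bigoplus_{p+q=n}H^p(\Gamma,H^q(\n,V_\lambda)).
\end{equation}
The same holds for any unipotent extension of $\GL_2^\flat$. Restricting to such groups, one for each connected component of $S(\GL_2^\flat)$, and taking $p=d$, we obtain
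\[
\operatorname{res}_P:H^{3d}(S(G),V_\lambda)\longrightarrow H^d(S(\GL_2^\flat),H^{2d}(\n,V_\lambda)).
\]
Put $V^\dagger=\bigotimes_vV_v^\dagger\subset H^{2d}(\n,V_\lambda)$. It is irreducible under $\GL_2^\flat$.

\begin{prop}\label{motivicbdry}
There is a $\GL_2^\flat$-equivariant projection of $H^{2d}(\n,V_\lambda)$ onto $V^\dagger$ whose composite with $\operatorname{res}_P$ is a motivic map
\[
\partial:\Hp^{3d}(S(G),V_\lambda)\longrightarrow\Hp^d(S(\GL_2^\flat),V^\dagger).
\]
\end{prop}
\begin{proof}
\emph{Step 1: the Kuga variety.} Put $m=\sum_v(a_v+b_v)$, and regard $\Lambda=(L^4)^m$ as a vector group over $\Q$. We have $L^4\otimes_{F,v}\C=\C^4\oplus(\C^4)^\vee\otimes\nu$. Up to a determinant twist, $F_{\lambda_v}$ lies in $(\C^4)^{\otimes(a_v+b_v)}$ if $v\notin T$, and in $(\C^4)^{\otimes a_v}\otimes((\C^4)^\vee)^{\otimes b_v}$ if $v\in T$. On $G^\flat$ we have $\det=\nu^2$, and $\nu$ defines the local system $\Q(1)$. So, for a suitable $j$, $V_\lambda$ is a $G^\flat$-summand of
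\[
((L^4)_\C^\vee)^{\otimes m}(j)\subset\wedge^m\Lambda_\C^\vee(j).
\]
Let $\mathcal K$ be the mixed Shimura variety of $\Lambda\rtimes G^\flat$. It is an abelian scheme over $S(G^\flat)$, and pullback gives a motivic map $\Hp^{3d}(S(G),V_\lambda)\to\Hp^{3d+m}(\mathcal K)(j)$.

\emph{Step 2: a boundary stratum.} We use Pink's toroidal compactifications \cite[Chapters 4, 6, 7, 9 and Theorem 12.4]{Pi}. At each neat level, $\mathcal K$ has a smooth projective toroidal compactification $\bar{\mathcal K}$ over $\Q$. The rational boundary component attached to $Q$ has group
\[
P_1=N_1\rtimes\iota(\GL_2^\flat),\qquad N_1=\Lambda_1\rtimes N,\qquad\Lambda_1=(\mathsf e_1^\perp)^m .
\]
Its subgroup of weight $-2$ is $Z_1=(L\mathsf e_1)^m\times Z(N)$. The mixed Shimura variety $\mathcal T$ of $P_1$ is a torus torsor over the mixed Shimura variety $\mathcal B$ of $P_1/Z_1$, and $\mathcal B$ is an abelian scheme over $S(\GL_2^\flat)$. A top-dimensional cone of the decomposition for this boundary component gives a morphism $i:\mathcal B\to\bar{\mathcal K}$ onto a stratum. By Pink's theorem on canonical models, $i$ is defined over $\Q$.

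Let $\mathcal T^+\subset\mathcal T(\C)$ be the open subset where the imaginary part lies in the convex cone of the boundary component. Its inclusion is a homotopy equivalence. There is a natural map $\mathcal T^+\to\mathcal K(\C)$, which on fundamental groups is induced by $P_1\subset\Lambda\rtimes G^\flat$. Translate the imaginary part to infinity along a ray in the interior of the chosen cone. This gives a homotopy from $\mathcal T^+\to\bar{\mathcal K}(\C)$ to the composite $\mathcal T^+\to\mathcal B(\C)\to\bar{\mathcal K}(\C)$. Hence the square
\begin{equation}\label{square}
\begin{array}{ccc}
H^{3d+m}(\bar{\mathcal K})&\xrightarrow{\ i^*\ }&H^{3d+m}(\mathcal B)\\
\downarrow&&\downarrow\\
H^{3d+m}(\mathcal K)&\longrightarrow&H^{3d+m}(\mathcal T^+)
\end{array}
\end{equation}
commutes.

\emph{Step 3: the coefficients.} Let $\n_1$ and $\mathfrak z_1$ be the complexified Lie algebras of $N_1$ and $Z_1$. The complex $\wedge^\bullet\n_1^\vee$ is the direct sum of the complexes $\wedge^\bullet\n^\vee\otimes\wedge^q\Lambda_{1,\C}^\vee$. We claim that
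\begin{equation}\label{coeff}
H^{2d}(\n,V_\lambda)\longrightarrow H^{2d}(\n,\wedge^m\Lambda_{1,\C}^\vee)(j)\subset H^{2d+m}(\n_1)(j)
\end{equation}
is injective on $V^\dagger$. By irreducibility, it suffices to find a Lie algebra cycle with coefficients in $\wedge^m\Lambda_{1,\C}$ that pairs nontrivially with $V^\dagger$.

By Kostant's theorem \cite{Ko}, the highest weight vector of $V_v^\dagger$ pairs nontrivially with a cycle $Y_1\wedge Y_2\otimes y'$. Here $Y_1,Y_2\in\n_v$ are root vectors, and $y'\in F_{\lambda_v}$ has weight $-\mathsf w\lambda^*$, in the notation of \S\ref{kostant}. The two outer coordinates of this weight are $\lambda_2$ and $\lambda_3$. After the determinant twist is removed, they are therefore zero, and the two inner coordinates are $a_v$ and $\pm b_v$ in some order. In the tensor spaces of Step 1, which have $a_v+b_v$ factors, a vector of this weight involves only $L\mathsf e_2+L\mathsf f_2\subset\mathsf e_1^\perp$. So the product of these cycles over $v$ has coefficients in $\wedge^m\Lambda_{1,\C}$. This proves the claim.

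\emph{Step 4: conclusion.} Choose a $\GL_2^\flat$-equivariant retraction $H^{2d+m}(\n_1)(j)\to V^\dagger$. Its composite with \eqref{coeff} is our projection. Using \eqref{vanest} for $N_1$, the retraction defines a map $H^{3d+m}(\mathcal T^+)(j)\to H^d(S(\GL_2^\flat),V^\dagger)$. Composing it with the bottom row of \eqref{square} gives $\partial$ on the classes from Step 1.

Composing it with the right column of \eqref{square} gives the Leray projection of $H^{3d+m}(\mathcal B)(j)$ onto $H^d(S(\GL_2^\flat),\wedge^{2d+m}(\n_1/\mathfrak z_1)^\vee)(j)$, followed by a morphism of coefficient representations. Both preserve lowest weight parts and are motivic there, as is $i^*$. Since $H^{3d+m}(\bar{\mathcal K})\to\Hp^{3d+m}(\mathcal K)$ is a motivic surjection, $\partial$ takes values in $\Hp^d$ and is motivic.
\end{proof}

\subsection{Nonvanishing}
\begin{prop}\label{bdry}
Suppose that $\pi$ has a $\chi$-period, where $\chi\in\mathcal X$. Then $\sigma_\chi\ne0$, and there is a motivic isomorphism $M(\sigma_\chi)\to M(\pi)(-d)$.
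\end{prop}
\begin{proof}
The translates $d(\epsilon)\sigma_\chi$ span all the forms $\theta_2^\chi(f,\varphi)$, and $d(\epsilon)=m(\epsilon,1)\iota(\diag(1,\epsilon))$ lies in $Q(F_\infty)$. By Lemma \ref{constant}, the constant term $x\mapsto x_N\circ\iota$ is therefore a nonzero map
\[
d(\epsilon)\sigma_\chi\longrightarrow\pi\otimes|\det|
\]
for every $\epsilon$, and $m(z,1)$ acts on its image by $|z|_L$. In particular $\sigma_\chi\neq0$.

By the uniqueness in Lemma \ref{ct}, this map is a tensor product of archimedean maps and a map $C_f:\sigma_f\to\pi_f\otimes|\det|$. The archimedean part lands in a single $\SL_2(F_\infty)$-constituent of $\pi_\infty$. As $\epsilon$ varies, each of the $2^d$ constituents occurs once. The map $C_f$ is $\GL_2(\A_f)$-equivariant, so it is surjective.

Lemma \ref{ct} also shows that $V^\dagger$ agrees with $V$ on $\SL_2(F_\infty)$. A positive real scalar $t$ satisfies $\iota(t)=t\cdot m(t,1)$, so it acts on $V_v^\dagger$ by $t^{-w-2}$. Hence $V^\dagger\simeq V\otimes\det^{-d}$ as a representation of $\GL_2^\flat$. The associated local system is $V(-d)$, and on automorphic forms this identification removes the factor $|\det|$.

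The restriction of a closed automorphic differential form to $P$ is cohomologous to its constant term along $N$ \cite[Satz 1.10]{Sc}. By Lemma \ref{ct}, we conclude that for $u\in\sigma_f$,
\begin{equation}\label{formula}
\partial(\mathbf e_\epsilon(u))=q^*\bigl(C_f(u)\otimes\mathbf m_\epsilon\bigr),\qquad q:S(\GL_2^\flat)\to S(\GL_2),
\end{equation}
where the $\mathbf m_\epsilon$ are nonzero vectors in the $2^d$ distinct lines of $M(\pi)(-d)$.

Given $u\in\sigma_f$ and $u^\vee\in\pi_f^\vee$, choose sufficiently small levels. Then $q$ is finite \'etale, and we have a motivic map
\[
D_{u,u^\vee}:M(\sigma_\chi)\xrightarrow{\ u\ }\Hp^{3d}(S(G),V_\lambda)\xrightarrow{\ q_*\partial\ }\Hp^d(S(\GL_2),V)(-d)\longrightarrow\pi_f\otimes M(\pi)(-d)\xrightarrow{\ u^\vee\ }M(\pi)(-d).
\]
Since $q_*q^*$ preserves types, \eqref{formula} shows that $D_{u,u^\vee}(\mathbf e_\epsilon)\in\C\mathbf m_\epsilon$ for all $\epsilon$.

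Fix $\epsilon$. The group $\GL_2(\A_f)$ acts transitively on the connected components of $S(\GL_2)$. So we can choose $u$ such that the cuspidal harmonic form $y=C_f(u)\otimes\mathbf m_\epsilon$ satisfies $q^*y\ne0$. The conjugate Hodge dual of $y$ belongs to $\pi_f^\vee$, and its pairing with $q_*q^*y$ is $\|q^*y\|^2>0$. Hence $D_{u,u^\vee}(\mathbf e_\epsilon)\neq0$ for some $u^\vee$.

A general linear combination of these $2^d$ maps sends every $\mathbf e_\epsilon$ to a nonzero multiple of $\mathbf m_\epsilon$. By Proposition \ref{span}, it is an isomorphism.
\end{proof}

\section{Proof of Theorem \ref{A}: motivated cycles in the non-generic case}\label{s:main}

\subsection{Toric periods}\label{s:rtf}
\begin{lemma}\label{exist}
There are $\chi_0,\chi_1\in\mathcal X$ such that $\pi$ has a $\chi_0$-period and $\pi'$ has a $\chi_1$-period.
\end{lemma}
\begin{proof}
The weight $l_v$ occurs in both $\pi_v^B$ and $\pi_v'^B$. Indeed, it has the right parity, and $l_v=k_v'>k_v$ for $v\notin T$, while $0\le l_v=k_v'-2<k_v-2$ for $v\in T$. Take a nonzero form $f$ of weight $(l_v)_v$ in either representation. Since $B^\times$ is dense in $B_\infty^\times$, we may translate $f$ by $B^\times(\A_f)$ so that $f(1)\ne0$. Then some Fourier coefficient of $f$ on the compact quotient $[L^\times]$ is nonzero, and the corresponding character lies in $\mathcal X$.
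\end{proof}

\begin{lemma}\label{link}
Let $\chi_0\neq\chi_1$ lie in $\mathcal X$. There is a cuspidal representation $\pi''$ of $\GL_2(\A)$, with central character $\omega$ and weights $(k_v')_v$, which transfers to $B$ and has both a $\chi_0$-period and a $\chi_1$-period.
\end{lemma}
\begin{proof}
Twist by a power of the norm so that all representations and characters are unitary. For $v\in\Sigma$, put $\phi_v(g)=\overline{\langle gf_v',f_v'\rangle}$, where $f_v'\in\pi_v'^B$ is a unit vector of weight $l_v$. This function is integrable modulo the centre, since either $B_v^\times/F_v^\times$ is compact or $k_v'\ge4$. Let $\phi=\prod_{v\in\Sigma}\phi_v\cdot\phi_f$, where $\phi_f$ is smooth, has central character $\omega^{-1}$, and is compactly supported modulo the centre. The Poincar\'e series
\[
\mathsf K_\phi(x,y)=\sum_{\gamma\in B^\times/F^\times}\phi(x^{-1}\gamma y)
\]
converges absolutely and locally uniformly. By Schur orthogonality it is a finite sum $\sum_f(\phi\cdot f)(x)\overline{f(y)}$, where each $f$ lies in an automorphic representation with archimedean part $\pi_\infty'^B$. It suffices to choose $\phi_f$ so that
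\[
\mathcal I(\phi)=\int_{[L^\times]^2}\mathsf K_\phi(t_0,t_1)\chi_0(t_0)^{-1}\chi_1(t_1)\,dt_0\,dt_1\neq0 .
\]
Indeed, one of these representations then has both periods. It is not a character, because $\chi_0\ne\chi_1$. So it is the transfer of a cuspidal representation $\pi''$.

Write $B=L\oplus L\mathbf j$ with $\mathbf jt=\bar t\mathbf j$, and put $\inv(x+y\mathbf j)=[x\bar x:y\bar y]\in\mathbb P^1$. This function is invariant under $L^\times$ on both sides. Take $\gamma_0=1+y_0\mathbf j$, with $y_0\in L^\times$ so small at the real places that $\phi_v(\gamma_0)\ne0$ for all $v\in\Sigma$. We have
\[
t_0^{-1}\gamma_0t_1=t_0^{-1}t_1\bigl(1+y_0(\bar t_1/t_1)\mathbf j\bigr).
\]
By Hilbert's Theorem 90, the orbit map identifies $(L^\times/F^\times)^2$ with the fibre of $\inv$ through $\gamma_0$ in $B^\times/F^\times$, as an $F$-variety. This fibre is closed. So a function $\phi_f$ with small support around $\gamma_0$, modulo the centre, can be chosen to make the finite part of
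\[
\mathcal O(\phi)=\int_{(\A_L^\times/\A^\times)^2}\phi(t_0^{-1}\gamma_0t_1)\chi_0(t_0)^{-1}\chi_1(t_1)\,dt_0\,dt_1
\]
nonzero. At a real place the integrand is the nonzero constant $\phi_v(\gamma_0)$. Hence $\mathcal O(\phi)\ne0$.

Fix a finite place $v_1$, and compact open neighbourhoods $\mathcal U_n\subset\mathbb P^1(F_{v_1})$ shrinking to $\inv(\gamma_0)$. Let $\phi^{(n)}$ be the product of $\phi$ with the indicator function of $\{g:\inv(g_{v_1})\in\mathcal U_n\}$. On $[L^\times]^2$, the kernel $\mathsf K_{\phi^{(n)}}$ is the part of the sum defining $\mathsf K_\phi$ with $\inv(\gamma)\in\mathcal U_n$. By dominated convergence and unfolding, $\mathcal I(\phi^{(n)})$ tends to $\mathcal O(\phi)$. So $\mathcal I(\phi^{(n)})\neq0$ for large $n$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{A}]
We first construct, over $\C$, a motivic injection $M(\pi)(-d)\to M(\Pi)$ with image $M(\Pi)_T$. If $S=S_f\cup T$ is empty, Theorem \ref{B} provides one.

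Otherwise, choose $\chi_0$ and $\chi_1$ by Lemma \ref{exist}. Take $\pi''=\pi'$ if they are equal, and take $\pi''$ from Lemma \ref{link} if they are not. Put $\Pi''=\Pi_S(\pi,\pi'')$. The representations $\sigma_\chi$ depend on $\pi'$ only through its weights, so Proposition \ref{siegel} applies with $\pi''$ in place of $\pi'$. It maps both $M(\sigma_{\chi_0})$ and $M(\sigma_{\chi_1})$ isomorphically onto the same subspace $M(\Pi'')_T$. Applied to $\pi'$, it maps $M(\sigma_{\chi_1})$ isomorphically onto $M(\Pi)_T$. Proposition \ref{bdry} identifies $M(\sigma_{\chi_0})$ with $M(\pi)(-d)$. This is the chain \eqref{chain} of motivic isomorphisms.

It remains to descend the coefficients. The space $\Hom_{\mathcal G}(M(\pi)(-d),M(\Pi))$ is stable under $\operatorname{Aut}(\C/E)$. Indeed, $\mathcal G_{\rm mot}$ acts $E$-rationally, and $\operatorname{Aut}(\C/E)$ permutes the isomorphisms $\C\simeq\overline\Q_\ell$. So this space is defined over $E$. Its injective elements form a nonempty Zariski open subset, which has an $E$-point $\xi$. Properties (1) and (2) express that $\xi$ is motivic. The surjection is the Poincar\'e dual of the injection for the contragredient representations.
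\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Interchanging $\pi$ and $\pi'$ preserves $\Pi_f$ and $V_{a,b}$, and replaces $T$ by $\Sigma\setminus T$. In (1) all the spaces have dimension two, so the injections of Theorem \ref{A} are isomorphisms. In (2) we have $M(\Pi)=M(\Pi)_T\oplus M(\Pi)_{\Sigma\setminus T}$. The proof above identifies these summands over $\C$ with $M(\pi)(-2)$ and $M(\pi')(-2)$. The same density argument descends the isomorphism to any number field over which all the data are defined.
\end{proof}

\end{document}
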